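\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HP}{\mathcal H^n|_P}
\newcommand{\spt}{\operatorname{spt}}
\numberwithin{equation}{section}

\begin{document}

\title{A local lifespan theorem for the biharmonic hypersurface flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifespan theorems of Bernard--Wheeler--Wheeler and Fu--Hong--Tian for the biharmonic flow assume that the initial curvature is small in every ball of a fixed radius. We localize them to one ball. If a closed surface in $\R^3$ has small total curvature and area ratio at most $\Theta<2$ in a single ball, then no singularity forms near its centre for a definite time, however large the curvature is elsewhere. The threshold $2$ is optimal. In higher dimensions the same holds for hypersurfaces of revolution, and for all solutions which obey a Gauss--Bonnet type inequality with an arbitrary constant. The main tool is a regularity theorem of Brakke type for this fourth order flow.
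\end{abstract}

\maketitle

\section{Introduction}

Since Eells and Sampson \cite{ES} introduced the harmonic map flow, local regularity theorems have been central to the study of geometric flows. Examples are the theorem of Chen and Struwe \cite{CS} for harmonic maps and that of Brakke \cite{Br} for the mean curvature flow (see also \cite{KT}). Closely related is pseudolocality: an almost flat region stays regular for a definite time, whatever the curvature is elsewhere. It was proved by Perelman \cite{Pe} for the Ricci flow and by Chen and Yin \cite{CY} for the mean curvature flow. These results rest on monotonicity formulas and maximum principles, which have no known counterpart for fourth order flows.

An isometric immersion $f:M^n\to\R^{n+1}$ is biharmonic if $\Delta^2f=0$, and B. Y. Chen \cite{Ch} conjectured that such immersions are minimal. For a closed oriented manifold $M^n$, $n\geq2$, the corresponding heat flow is the biharmonic flow, or Chen's flow,
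\begin{equation}\label{flow}
\partial_tf=-\Delta_{M_t}^2f,\qquad f(\cdot,0)=f_0 .
\end{equation}
Its normal velocity is $F=-\Delta H+H|A|^2$, where $A$ is the second fundamental form and $H$ is its trace. We write $\int_{M_t\cap U}$ for integration over $f_t^{-1}(U)$, $\mu_t(U)$ for the area of that set, and $\omega_n$ for the volume of the unit ball in $\R^n$.

Following the work of Kuwert and Sch\"atzle \cite{KS} on the Willmore flow, Bernard, Wheeler and Wheeler \cite{BWW} proved a lifespan theorem for \eqref{flow} when $n=2$ and, under an extra condition on $\nabla A_0$, when $n=4$. Fu, Hong and Tian \cite{FHT} treated all $n\geq2$. Their main theorem states that if
\begin{equation}\label{all}
\int_{M_0\cap B_{2R}(x)}|A_0|^n\,d\mu_0\leq\varepsilon_0\qquad\text{for every }x\in\R^{n+1},
\end{equation}
then the solution exists up to time $\delta R^4$, and $\int_{M_t\cap B_R(x)}|A|^nd\mu$ stays small. For related equations, see the theory of graphs with small slope by Koch and Lamm \cite{KL} and the recent lifespan theorem of McCoy, Parkins, Wheeler and Wheeler \cite{MPWW}.

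All these theorems assume smallness everywhere. The proof in \cite{FHT} needs this, because the estimate in one ball requires the curvature to stay small in the neighbouring balls. Thus a single region of concentrated curvature spoils the estimate at all points, however distant. We ask whether it is enough to assume \eqref{all} at one point $x_0$. For surfaces we prove the following.

\begin{theorem}\label{T1}
Let $n=2$ and $1\leq\Theta<2$, and let $f:M^2\times[0,T)\to\R^3$ be a smooth solution of \eqref{flow}. There are positive constants $\varepsilon_0,\sigma,C,C_m$ depending only on $\Theta$ (and $m$), and $\delta>0$ depending only on $\Theta$ and the genus of $M$, with the following property. Suppose that for one ball $B_R(x_0)$,
\begin{equation}\label{one}
\int_{M_0\cap B_R(x_0)}|A_0|^n\,d\mu_0\leq\varepsilon_0,\qquad \mu_0(B_R(x_0))\leq\Theta\,\omega_nR^n .
\end{equation}
Put $V=R^{-n}\sup_x\mu_0(B_R(x))$ and $T_0=\delta R^4/\log^4(3+V)$. Then for $0<t<\min\{T,T_0\}$ and $m\geq0$,
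\begin{gather}
\int_{M_t\cap B_{\sigma R}(x_0)}|A|^n\,d\mu\leq C\int_{M_0\cap B_R(x_0)}|A_0|^n\,d\mu_0+C\Big(\frac t{R^4}\Big)^{n/4},\label{conc1}\\
\sup_{M_t\cap B_{\sigma R}(x_0)}|\nabla^mA|\leq C_m\,t^{-(m+1)/4}.\label{conc2}
\end{gather}
In particular, if the curvature becomes unbounded in $B_{\sigma R}(x_0)$ as $t\to T$, then $T\geq T_0$.
\end{theorem}

Both the genus and $V$ are at most a constant times $\int_M|A_0|^2d\mu_0$, by the Gauss--Bonnet theorem and Simon's area estimate \cite{Si2}. Hence $T_0\geq\delta'R^4$, where $\delta'$ depends only on $\Theta$ and on an upper bound for the initial total curvature.

The dimension enters the proof only through the inequality
\begin{equation}\label{GB}
\int_{M_t\cap B_r(x)}|A|^2d\mu\leq\Lambda\Big(r^{n-2}+\int_{M_t\cap B_{2r}(x)}(H^2+r^{-2})\,d\mu\Big),\qquad\Lambda\geq1,
\end{equation}
which for surfaces is Ilmanen's local Gauss--Bonnet estimate \cite{Il}. The constant $\Lambda$ may be arbitrarily large. In higher dimensions we obtain

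\begin{theorem}\label{T2}
Let $n\geq2$ and $1\leq\Theta<2$. Let $f$ be a smooth solution of \eqref{flow} on $[0,T)$ which satisfies \eqref{GB} for all $x$, all $t$ and all $r\leq R$. Then \eqref{one} implies the conclusions of Theorem \ref{T1}, with $\delta=\delta(n,\Theta,\Lambda)$ and with $\varepsilon_0,\sigma,C,C_m$ depending only on $n,\Theta$ (and $m$).

The hypothesis \eqref{GB} holds with $\Lambda=\Lambda(n)$ if $n\geq3$ and $f_0$ is a hypersurface of revolution. It also holds if the negative part of the scalar curvature has norm at most $\Lambda$ in $L^{n/2}(M_t\cap B_R(x))$ for all $x$ and $t$.
\end{theorem}

Both theorems come from a regularity theorem which asks for smallness only in $L^2$, on average in time, and at one scale. Write $Q_r(x,t)=B_r(x)\times[t-r^4,t]$. We say that \eqref{GB} holds \emph{in $U$} if it holds whenever $B_{2r}(x)\subset U$.

\begin{theorem}\label{T3}
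Given $n\geq2$, $1\leq\Theta<2$ and $\Lambda$, there are $\varepsilon,\sigma,C_m>0$ with the following property. Let $f$ be a smooth solution of \eqref{flow} on $[t_0-R^4,t_0]$. Suppose that at each time \eqref{GB} holds in $B_R(x_0)$ and $\mu_t(B_R(x_0))\leq\Theta\omega_nR^n$. If
\[
\frac1{R^{n+2}}\int_{t_0-R^4}^{t_0}\int_{M_t\cap B_R(x_0)}|A|^2\,d\mu\,dt\leq\varepsilon,
\]
then $|\nabla^mA|\leq C_mR^{-m-1}$ in $Q_{\sigma R}(x_0,t_0)$ for all $m\geq0$.
\end{theorem}

The curvature integral estimates of \cite{KS,BWW,FHT} cannot be used here, since they presuppose small concentration. We use instead a local energy inequality for the tilt $\int|\nu-e|^2d\mu$, which needs no smallness, and we prove that the tilt decays from one scale to the next. The main difficulty is the curvature on the set where $\nu$ is far from $e$. Lemma \ref{bad} shows that it is negligible compared with the rate at which area is dissipated.

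Several ideas are borrowed. Excess decay by blow-up goes back to De Giorgi and Allard \cite{Al}. Its combination with a local energy inequality follows Lin's proof \cite{Lin} of the Caffarelli--Kohn--Nirenberg theorem; O\.za\'nski and Robinson \cite{OR} used this scheme for a scalar fourth order equation. Jia and \v Sver\'ak \cite{JS} carried it up to the initial time for the Navier--Stokes equations. Energies of tilt type are used for weak--strong uniqueness, for instance by Kroemer and Laux \cite{KrL} for surface diffusion.

The area condition in \eqref{one} has no counterpart in \eqref{all}. It is necessary for a local theorem, and the range of $\Theta$ is exact.

\begin{theorem}\label{T4}
Theorems \ref{T1} and \ref{T2} are false for $\Theta=2$. This is so in every dimension $n\geq2$, even for hypersurfaces of revolution diffeomorphic to $S^1\times S^{n-1}$.
\end{theorem}

\begin{remark}
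If \eqref{one} holds at every $x_0$, then \eqref{GB} need not be assumed. Indeed, it holds with $\Lambda=1$ as long as $\sup_x\int_{M_t\cap B_R(x)}|A|^nd\mu\leq1$, and \eqref{conc1} improves this bound when $\varepsilon_0$ and $\delta$ are small. So for such data Theorem \ref{T2} gives back the estimate $T\geq\delta R^4$ of \cite{FHT}.
\end{remark}

\begin{remark}
We have not been able to remove \eqref{GB} from Theorem \ref{T2} for general hypersurfaces of dimension $n\geq3$. Nor do we know whether $T_0$ must depend on $V$ or on the genus.
\end{remark}

Section 2 collects basic facts and verifies \eqref{GB} in the cases named above. Section 3 contains the local energy inequality and estimates for almost flat hypersurfaces. Theorem \ref{T3} is proved in Section 4, Theorems \ref{T1} and \ref{T2} in Section 5, and Theorem \ref{T4} in Section 6.

\section{Basic results on hypersurfaces and on the flow}

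All hypersurfaces are smooth, closed, oriented and immersed, with unit normal $\nu$ and $\Delta f=H\nu$. Functions on $\R^{n+1}$ are identified with their compositions with $f$. We write $D$ and $\partial_i$ for Euclidean derivatives, and $\nabla_iu$ for the Euclidean components of the tangential gradient. We abbreviate $\int_{M_t\cap U}\cdots d\mu$ to $\int_U$, and write $\iint$ when time is integrated too. Balls and cylinders without a centre are centred at the origin. Unless stated otherwise, $C$ depends only on $n$. The scaling $(x,t)\mapsto(\lambda x,\lambda^4t)$ preserves \eqref{flow} and the constant in \eqref{GB}.

We use $|\nabla\nu|=|A|$ and the standard identities
\begin{equation}\label{id}
\int\nabla u=-\int Hu\nu,\qquad\int(\nu_k\nabla_iu-\nu_i\nabla_ku)=0,\qquad\Delta\nu=-\nabla H-|A|^2\nu .
\end{equation}
For a function $u$ on $\R^{n+1}$, one may replace $\nabla$ by $\partial$ in the second identity. The tangential velocity in \eqref{flow} does not affect integrals. Under normal motion, $\partial_t\nu=-\nabla F$ and $\partial_td\mu=-HF\,d\mu$. Together with \eqref{id} this gives, for $\varphi\in C_c^\infty(\R^{n+1})$,
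\begin{equation}\label{var}
\frac d{dt}\int\varphi=\int F(D\varphi\cdot\nu-H\varphi),\qquad\frac d{dt}\int\varphi\,\nu=\int F\,D\varphi .
\end{equation}
Moreover
\begin{equation}\label{weak}
\int Fu=\int\big(\nabla H\cdot\nabla u+H|A|^2u\big).
\end{equation}
So area is dissipated with density
\[
G:=|\nabla H|^2+H^2|A|^2\geq H^4/n .
\]

Put $q=2n/(n-1)\in(2,4]$. The Michael--Simon inequality \cite{MS} states that $\|u\|_{n/(n-1)}\leq C\int(|\nabla u|+|Hu|)$. Applied to $|w|^2$ times a cut-off function, it gives
\begin{equation}\label{MS}
\|w\|^2_{L^q(B_{1/4})}\leq C\|w\|\,\big(\|w\|+\|\nabla w\|+\|Hw\|\big),
\end{equation}
where the norms on the right are those of $L^2(M\cap B_{1/2})$.

\begin{lemma}\label{cases}
The inequality \eqref{GB} holds for a hypersurface $M$ and a ball $B_r(x)$
\begin{enumerate}
\item[(a)] with $\Lambda=C(1+\mathfrak g)$, if $n=2$ and $M$ has genus $\mathfrak g$;
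\item[(b)] with $\Lambda=C(n)$, if $n\geq3$ and $M$ is a hypersurface of revolution;
\item[(c)] with any $\Lambda\geq1$ which bounds the norm of the negative part of the scalar curvature in $L^{n/2}(M\cap B_r(x))$. In particular it holds with $\Lambda=1$ if $\int_{B_r(x)}|A|^n\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \cite[Theorem 3]{Il}, every immersed closed surface satisfies
\[
\int_{B_r(x)}|A|^2\leq2\int_{B_{2r}(x)}H^2+16\pi\mathfrak g+Cr^{-2}\mu(B_{2r}(x)).
\]

(b) Let $y\in\R^n$ be the component orthogonal to the axis. Then $n-1$ principal curvatures are bounded by $1/|y|$, so $|A|^2\leq C(H^2+|y|^{-2})$. The tangent space contains the $n-1$ angular directions, so $\operatorname{div}_M(y/|y|^2)\geq(n-2)|y|^{-2}$. For a cut-off function $\eta$, the divergence theorem gives
\[
(n-2)\int\eta^2|y|^{-2}\leq\int\eta|y|^{-1}\big(\eta|H|+2|D\eta|\big).
\]
The finitely many points on the axis contribute nothing, since $n\geq3$. The Cauchy--Schwarz inequality now gives (b).

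(c) The scalar curvature is $H^2-|A|^2$. Use H\"older's inequality and $\mu(B_r)^{1-2/n}\leq r^{n-2}+r^{-2}\mu(B_r)$.
\end{proof}

Rotational symmetry is preserved by \eqref{flow}, by uniqueness \cite{BWW}. So Lemma \ref{cases} proves the second paragraph of Theorem \ref{T2} and reduces Theorem \ref{T1} to Theorem \ref{T2}.

We need three facts about varifolds \cite{Al}, \cite[\S\S17, 41, 42]{Si}.
\begin{itemize}
\item \emph{Compactness.} Integral varifolds in a ball, with bounded mass and with total first variation tending to zero, subconverge to a stationary integral varifold.
\item \emph{Monotonicity.} For the weight $\mu$ of a stationary integral varifold, $r^{-n}\mu(B_r(x))$ is nondecreasing in $r$, and it is at least $\omega_n$ if $x\in\spt\mu$.
\item \emph{Constancy.} A stationary integral varifold in a ball which is supported in a hyperplane is an integer multiple of that hyperplane.
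\end{itemize}

Given a unit vector $e$, we use coordinates $x=(y,z)\in\R^n\times\R$ with $z=x\cdot e$. Let $P=\{z=z_0\}$ and let $B$ be a ball. We say that $M^j$ \emph{converges to $P$ in $B$} if the areas $\mu^j(B)$ are bounded,
\[
\int_{M^j\cap B}|\nu-e|^2\to0,\qquad\text{and}\qquad\mu^j\rightharpoonup\HP\ \text{ in }B.
\]
We allow $P$ to miss $B$, in which case the limit measure is zero. Families $M^j_t$ converge \emph{uniformly} if $M^j_{t_j}$ converges to $P$ for every choice of times $t_j$. Fix $\kappa=\kappa(n)\in(0,\frac14)$ with $(1-\kappa^2)^{n/2}>\frac34$.

\begin{lemma}\label{planes}
Suppose that $\mu^j(B_1)$ is bounded. After passing to a subsequence, the following hold in $B_1$.
\begin{enumerate}
\item[(a)] The measures $\nu\,d\mu^j$ converge weakly to $D\chi$, where $\chi$ is an integer valued $BV$ function.
\item[(b)] If $\int_{B_1}|\nu-e|^2\to0$, then $\mu^j$ converges to a locally finite sum of hyperplanes orthogonal to $e$, with integer multiplicities.
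\item[(c)] If moreover $\mu^j(B_1)\leq\frac32\omega_n$, then $M^j$ converges to some $P$ in $B_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The winding number $\chi_j$ of $M^j$, with a suitable sign, satisfies $D\chi_j=\nu\,d\mu^j$. After integers are subtracted, $\chi_j$ is bounded in $BV(B_1)$. This gives (a). In case (b) we have $D\chi=e\lim\mu^j$, so $\chi$ is a nondecreasing integer valued function of $z$. Finally, a hyperplane which meets $\overline B_\kappa$ has area greater than $\frac34\omega_n$ in $B_1$. This gives (c).
\end{proof}

\section{A local energy inequality and almost flat hypersurfaces}

\subsection{The energy inequality and the linearized equation}
Note that $1-\nu\cdot e=\frac12|\nu-e|^2$ for a unit vector $e$.

\begin{lemma}\label{energy}
Let $e$ be a unit vector or zero. Let $\eta\in C_c^\infty(\R^{n+1})$ satisfy $0\leq\eta\leq1$ and $|D^k\eta|\leq Cr^{-k}$ for $k\leq3$. Along \eqref{flow},
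\[
\frac d{dt}\int\eta^2(1-\nu\cdot e)+\frac12\int\eta^2G\leq C\int_{\spt\eta}\big(r^{-2}|A|^2+r^{-3}|A|\,|\nu-e|\big).
\]
\end{lemma}

\begin{proof}
Put $\phi=\eta^2$, $v=\nu-e$ and $Y=(D^2\phi)v$. By \eqref{var} and \eqref{weak},
\begin{align*}
\frac d{dt}\int\phi(1-\nu\cdot e)&=\int F(D\phi\cdot v-H\phi)\\
&=-\int\phi G+\int\nabla H\cdot Y\\
&\quad+\int\big(D\phi\cdot\nabla_{\nabla H}\nu+H|A|^2D\phi\cdot v-H\nabla H\cdot\nabla\phi\big).
\end{align*}
Since $|v|\leq2$, the last integrand is at most $Cr^{-1}\eta G^{1/2}|A|\leq\frac12\phi G+Cr^{-2}|A|^2$. Integrating by parts,
\[
\int\nabla H\cdot Y=-\int H(\operatorname{div}_MY+HY\cdot\nu)\leq C\int_{\spt\eta}|A|\big(r^{-3}|v|+r^{-2}|A|\big).\qedhere
\]
\end{proof}

Now let $e$ be a unit vector, and let $\Delta_y$ be the Laplacian in the variables $y$. For $\xi\in C_c^\infty(\R^{n+1})$ we have $\Delta\xi=\operatorname{tr}D^2\xi-D^2\xi(\nu,\nu)+H\,D\xi\cdot\nu$, and so
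\begin{equation}\label{lap}
|\Delta\xi-\Delta_y\xi|\leq C\|\xi\|_{C^2}\big(|\nu-e|+|H|\big).
\end{equation}

\begin{lemma}\label{linear}
On every hypersurface,
\begin{align}
\Big|\int F\xi+\int H\Delta_y\xi\Big|&\leq C\|\xi\|_{C^2}\int_{\spt\xi}\big(|\nu-e|^2+|A|^2+|H||A|^2\big),\label{lin1}\\
\Big|\int H\xi-\sum_{k=1}^n\int\nu_k\partial_k\xi\Big|&\leq C\|\xi\|_{C^1}\int_{\spt\xi}\big(|\nu-e|^2+|A|^2\big).\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
The first estimate follows from $\int F\xi=\int(H|A|^2\xi-H\Delta\xi)$ and \eqref{lap}. For the second, \eqref{id} gives
\[
\int H\xi\,\nu_{n+1}=-\int\nabla_{n+1}\xi=\sum_{k=1}^n\int\nu_{n+1}\nu_k\partial_k\xi-\int(1-\nu_{n+1}^2)\partial_z\xi .
\]
Now use $1-\nu_{n+1}=\frac12|\nu-e|^2$.
\end{proof}

\subsection{Compactness of functions}
The next lemma replaces Rellich's theorem. The hypersurfaces in it need not be graphs. The $BV$ estimate in the proof is the slicing estimate of Jerrard and Soner \cite{JeS}.

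\begin{lemma}\label{compact}
Let $I$ be a compact interval, and let $M_t^j$, $t\in I$, converge uniformly to $P$ in $B_\kappa$. Let $w_j$ be functions on these families, all objects being smooth in space and piecewise smooth in time. Suppose that, for some $K$,
\[
\iint_{B_\kappa\times I}\big(|w_j|^q+|\nabla w_j|\big)\leq K,\qquad\int_I\Big|\frac d{dt}\int\varphi w_j\Big|\,dt\leq K\|\varphi\|_{C^4}
\]
for all $\varphi\in C_c^\infty(B_\kappa)$. Then there are a subsequence and $w\in L^q((P\cap B_\kappa)\times I)$ such that, for $k=1,2$ and all $\psi\in C_c(B_\kappa\times I)$,
\begin{equation}\label{strong}
\iint\psi\,w_j^k\to\int_I\int_P\psi\,w^k\,d\mathcal H^n\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The case $k=1$ follows from weak compactness of measures and H\"older's inequality. Let $\pi(y,z)=y$. For a smooth function $u$ on a hypersurface, put
\[
\Pi u(y)=\sum_{\pi f(p)=y}\operatorname{sgn}(\nu_{n+1}(p))\,u(p).
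\]
By the area formula, $\int_{\R^n}\xi\,\Pi u\,dy=\int\xi u\,\nu_{n+1}$ for $\xi=\xi(y)$. By \eqref{id},
\[
\int_{\R^n}\partial_i\xi\,\Pi u\,dy=-\int\xi\,(\nu_{n+1}\nabla_iu-\nu_i\nabla_{n+1}u).
\]
Hence $\|\Pi u\|_{BV}\leq C\int(|u|+|\nabla u|)$.

Fix $\varphi\in C_c^\infty(B_\kappa)$ and put $U_j=\Pi(\varphi w_j)$. Let $\tilde U_j(t)$ be the image of the measure $\varphi w_j\,d\mu_t^j$ under $\pi$. The total variation of $U_j-\tilde U_j$ on $\R^n\times I$ is at most $\iint|\varphi w_j||\nu-e|$, which tends to zero. Let $\rho_s$ be a mollifier in $y$ at scale $s$. Then $\|\rho_s*U_j-U_j\|_{L^1}=O(s)$ uniformly in $j$. For fixed $s$, the hypotheses show that $\rho_s*\tilde U_j$ is bounded in $BV(\R^n\times I)$. So $U_j$ is precompact in $L^1(\R^n\times I)$, and by the case $k=1$ it converges to $\varphi w|_P$.

Next we show that $\pi f$ is almost injective. Choose $\zeta\in C_c^\infty(B_\kappa)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $\spt\varphi$. Fix $t$ and put $N_j(y)=\sum_{\pi f(p)=y}\zeta(f(p))$. The functions $\Pi\zeta$ are bounded in $BV$ and converge weakly, hence in $L^1$, to $\zeta|_P\leq1$. Also $\|N_j-\Pi\zeta\|_{L^1}\leq\int_{B_\kappa}|\nu-e|^2\to0$. Therefore
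\[
\int_{\{N_j\geq2\}}N_j\,dy\leq2\int_{\R^n}(N_j-1)_+\,dy\to0 .
\]
Let $Z_j$ be the set of points of $f^{-1}(\spt\varphi)$ at which $\nu_{n+1}<\frac12$, or which have the same projection as another point of $f^{-1}(\spt\varphi)$. By the area formula, the area of $Z_j$ tends to zero, and so does that of its projection. On the rest of $f^{-1}(\spt\varphi)$, the map $\pi f$ is injective with Jacobian $\nu_{n+1}$, and $U_j\circ\pi f=\varphi w_j$.

It follows, by dominated convergence in $t$, that for $L>0$ and $a\in C(I)$,
\[
\iint a\min\{\varphi^2w_j^2,L\}\to\int_I\int_Pa\min\{\varphi^2w^2,L\}\,d\mathcal H^n\,dt.
\]
Since $q>2$, we may let $L\to\infty$. This proves \eqref{strong} for $k=2$ and $\psi=a\varphi^2$. Linear combinations of such functions approximate every $\psi$.
\end{proof}

We apply this lemma with the following convention. If $P$ misses $B_{\kappa/2}$, we replace $w$ by $0$. Otherwise we regard $w$ as a function of $(y,t)$, $|y|<\kappa/2$, which does not depend on $z$. In both cases, suppose that $w$ is continuous for $|y|<\kappa/2$ and for $t$ in a relative neighbourhood of a compact interval $J\subset I$. Expanding the square and using \eqref{strong}, we get
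\begin{equation}\label{strong2}
\iint_{B_{\kappa/4}\times J}|w_j-w|^2\to0 .
\end{equation}

\subsection{The set where the normal turns}
In this subsection time is fixed. Put
\[
\beta(r,e)=\min_{c\in\R}\ r^{-n-2}\int_{B_r}(f\cdot e-c)^2 .
\]
Call the pair $(r,e)$ \emph{admissible} if $\mu(B_r)\leq\frac32\omega_nr^n$ and $\int_{B_r}|\nu-e|^2\leq\omega_nr^n$. The following is an oriented form of the decay estimate of Allard \cite{Al} and Brakke \cite[Chapter 5]{Br}. Its hypothesis concerns only balls with one centre.

\begin{lemma}\label{static}
There is $\varepsilon_*=\varepsilon_*(n)>0$ with the following property. Let $(\rho,e)$ be admissible, $\beta(\rho,e)\leq\varepsilon_*$ and $0\leq r_*<\rho$. Suppose that
\begin{equation}\label{H4}
\int_{B_r}H^4\leq\varepsilon_*^2\rho^{-2}r^{n-2}
\end{equation}
for $r_*<r\leq\rho$. Then $\mu(B_r)\leq Cr^n$ for $r_*<r\leq\rho$. If $r_*=0$, then $\nu\cdot e\geq\frac12$ on $f^{-1}(0)$.
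\end{lemma}

\begin{proof}
We first claim that there are $\vartheta\in(0,\kappa/4)$, $\gamma>0$ and $C_0$, depending only on $n$, with the following property. Suppose that $(1,e)$ is admissible and $\beta(1,e)+h\leq\gamma$, where $h=\int_{B_1}H^2$. Then there is an admissible pair $(\vartheta,e')$ with
\begin{equation}\label{step}
|e'-e|^2\leq C_0\beta(1,e),\qquad\beta(\vartheta,e')\leq\vartheta\beta(1,e)+C_0h .
\end{equation}

The number $\vartheta$ is fixed below. Suppose that $M^j$ violates the claim with $\gamma=1/j$ and $C_0=j$. Rotate so that $e$ is fixed, and let $\beta_j,h_j$ and $c_j\in[-1,1]$ be the corresponding quantities. We may assume $c_j\to c$. Put $P=\{z=c\}$. By compactness and constancy, a subsequence of $\mu^j$ converges in $B_1$ to $m\HP$ with an integer $m\geq0$.

Suppose that $m\geq1$ and that $P$ meets $\overline B_\kappa$. Then $m=1$ by the area bound. By Lemma \ref{planes}(a), the measures $(1-\nu\cdot e)\,d\mu^j$ subconverge to an integer multiple of $\HP$. Their mass in $B_1$ is at most $\omega_n/2$, so this multiple is zero. Thus $M^j$ converges to $P$ in $B_\kappa$. In the remaining cases $M^j$ converges in $B_\kappa$ to a hyperplane which misses $B_\kappa$, and we rename that hyperplane $P$. In all cases, $(\vartheta,e_j')$ is admissible for large $j$ whenever $e_j'\to e$.

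As \eqref{step} fails for $e'=e$, we have $jh_j<\vartheta^{-n-2}\beta_j$. Put $w_j=(z-c_j)/\sqrt{\beta_j}$. Then $\|w_j\|_{L^2(B_1)}=1$, and
\[
|\Delta w_j|+|Hw_j|\leq3|H|/\sqrt{\beta_j}\to0\quad\text{in }L^2(B_1).
\]
Integration by parts bounds $\nabla w_j$ in $L^2(B_{1/2})$, and \eqref{MS} bounds $w_j$ in $L^q(B_{1/4})$. Lemma \ref{compact}, applied to constant families, gives a limit $w$ with $\|w\|_{L^2}\leq1$. By \eqref{lap} it is harmonic. Let $l$ be its Taylor polynomial of degree one at $y=0$, and let $e_j'$ be the unit vector in the direction $(-\sqrt{\beta_j}\,Dl,1)$. Then $|e_j'-e|^2\leq C\beta_j$, and by \eqref{strong2},
\[
\beta(\vartheta,e_j')\leq\beta_j\vartheta^{-n-2}\int_{B_\vartheta}(w_j-l)^2\leq\big(C\vartheta^2+o(1)\big)\beta_j .
\]
If $C\vartheta<1$, this is a contradiction. The claim follows.

Now scale so that $\rho=1$, and put $r_k=\vartheta^k$ and $e_0=e$. If $r_k>r_*$ and $(r_k,e_k)$ is admissible, then \eqref{H4} and H\"older's inequality give $r_k^{2-n}\int_{B_{r_k}}H^2\leq C\varepsilon_*\vartheta^k$. For small $\varepsilon_*$ the claim can therefore be iterated as long as $r_k>r_*$. It yields admissible pairs $(r_k,e_k)$ with
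\[
\beta(r_k,e_k)+|e_{k+1}-e_k|^2\leq C\varepsilon_*(k+1)\vartheta^k .
\]
This proves the area bound. If $r_*=0$, then $e_k\to e_\infty$ with $|e_\infty-e|\leq C\sqrt{\varepsilon_*}\leq1$. Let $f(p)=0$. Since $f$ is smooth, $\beta(r_k,e_k)\to0$ forces $\nu(p)=\pm e_\infty$, and admissibility forces $|\nu(p)-e_\infty|\leq1$. Hence $\nu(p)=e_\infty$.
\end{proof}

\begin{lemma}\label{bad}
Let $M^j$ satisfy \eqref{GB} in $B_1$ and converge to $P$ in $B_\kappa$. Let $0<\rho<\kappa/40$. Then for all large $j$,
\[
\int_{B_{\kappa/2}\cap\{\nu\cdot e<1/2\}}|A|^2\leq C\Lambda\rho^2\int_{B_\kappa}H^4 .
\]
\end{lemma}

\begin{proof}
By the convergence, the following hold for large $j$ at all centres $x\in\overline B_{\kappa/2}$: the pair $(\rho,e)$ is admissible, $\beta(\rho,e)\leq\varepsilon_*$, and $\mu(B_{10\rho}(x))\leq C\rho^n$.

Let $S=B_{\kappa/2}\cap f(\{\nu\cdot e<\frac12\})$. For $x\in S$, Lemma \ref{static} shows that \eqref{H4} fails on some ball $B_r(x)$ with $r\leq\rho$. Let $r=r(x)$ be the supremum of these radii. Then
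\begin{equation}\label{stop}
r^{n-2}\leq C\rho^2\int_{B_r(x)}H^4,\qquad\mu(B_{10r}(x))\leq Cr^n .
\end{equation}
The second bound follows from Lemma \ref{static} with $r_*=r$ if $10r\leq\rho$, and from the bound at radius $10\rho$ otherwise.

By Vitali's lemma there are disjoint balls $B_{r_i}(x_i)$, with $x_i\in S$ and $r_i=r(x_i)$, such that the balls $B_{5r_i}(x_i)$ cover $S$. From \eqref{GB}, \eqref{stop} and $H^2\leq r_i^{-2}+r_i^2H^4$ we get
\[
\int_{B_{5r_i}(x_i)}|A|^2\leq C\Lambda\Big(r_i^{n-2}+r_i^2\int_{B_{10r_i}(x_i)}H^4\Big).
\]
By \eqref{stop}, $\sum r_i^{n-2}\leq C\rho^2\int_{B_\kappa}H^4$. If $10r_i\leq\rho$, then \eqref{H4} holds on $B_{10r_i}(x_i)$, so the second term in the bracket is at most $Cr_i^{n-2}$. The other radii are comparable to $\rho$, so the corresponding balls $B_{10r_i}(x_i)$ have bounded overlap. Their second terms add up to at most $C\rho^2\int_{B_\kappa}H^4$.
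\end{proof}

\section{Decay of the excess and proof of Theorem \ref{T3}}

\subsection{The decay estimate}
Define the scale invariant excess
\[
\E(r,e)=\sup_{-r^4\leq t\leq0}\frac1{r^n}\int_{M_t\cap B_r}|\nu-e|^2+\frac1{r^{n+2}}\iint_{Q_r}|A|^2 .
\]
To treat cylinders which reach below the initial time, we allow the family to be at rest before the flow starts.

\begin{lemma}\label{decay}
There are $\theta=\theta(n)\in(0,\frac12)$ and constants $\varepsilon_1,C_1>0$, depending on $n$ and $\Lambda$, with the following property. Let $0\leq\tau\leq1$. Let $M_t$ solve \eqref{flow} on $[-\tau,0]$ and equal $M_{-\tau}$ on $[-1,-\tau]$. Suppose that $\E(1,e)\leq\varepsilon_1$, and that for all $t$, \eqref{GB} holds in $B_1$ and $\mu_t(B_1)\leq\frac32\omega_n$. Put
\[
b=\iint_{B_1\times[-1,-\tau]}|A|^2,\qquad\alpha=\begin{cases}4&\text{if }\tau\leq\theta^4,\\1&\text{otherwise.}\end{cases}
\]
Then $\mu_t(B_\theta)\leq\frac32\omega_n\theta^n$ for all $t$, and there is a unit vector $e'$ with
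\begin{equation}\label{dec}
|e'-e|^2\leq C_1\E(1,e),\qquad\E(\theta,e')\leq\theta^\alpha\E(1,e)+C_1b .
\end{equation}
\end{lemma}

\begin{proof}
The number $\theta<\kappa/12$ is fixed at the end. Suppose that families $M_t^j$ violate the lemma with $\varepsilon_1=1/j$ and $C_1=j$. We may assume that $e$ and $\alpha$ do not depend on $j$. Write $\E_j=\E(1,e)$, $\tau_j$ and $b_j$ for the corresponding quantities. We pass to subsequences freely.

\emph{Step 1: convergence to a hyperplane.} Lemma \ref{energy} and $|H||A|^2\leq G+|A|^2$ give
\begin{equation}\label{diss}
\iint_{B_{1/2}\times[-\tau_j,0]}\big(G+|H||A|^2\big)\leq C\E_j .
\end{equation}
By Lemma \ref{planes}(c), $M_0^j$ converges to some $P$ in $B_\kappa$. Let $\varphi\in C_c^\infty(B_\kappa)$. By \eqref{var}, \eqref{weak} and \eqref{diss}, the total variation of $t\mapsto\int\varphi\nu$ tends to zero. Since the tilt tends to zero uniformly in $t$, the families converge uniformly to $P$ in $B_\kappa$. In particular the area bound in $B_\theta$ holds for large $j$.

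So \eqref{dec} fails for every $e'$. Taking $e'=e$ gives $jb_j<\theta^{-n-2}\E_j$. Hence $\E_j>0$ and $b_j=o(\E_j)$.

\emph{Step 2: the limit equation.} Put $w_j=(\nu-e)/\sqrt{\E_j}$. Then
\[
\sup_t\int_{B_1}|w_j|^2+\iint_{Q_1}|\nabla w_j|^2=1,\qquad|Hw_j|\leq C|\nabla w_j| .
\]
By \eqref{MS} and $q\leq4$, $w_j$ is bounded in $L^q(B_{1/4}\times[-1,0])$. The last component of $w_j$ equals $-\frac12\sqrt{\E_j}|w_j|^2$. It tends to zero in $L^1$, and hence in $L^2$ of this cylinder.

Let $i\leq n$ and $\varphi\in C_c^\infty(B_\kappa)$. By \eqref{id},
\[
\sum_{k=1}^n\int\nu_k\partial_k\partial_i\Delta_y\varphi=\int\nu_i\Delta_y^2\varphi .
\]
For $t>-\tau_j$ we use \eqref{var}, then \eqref{lin1} with $\xi=\partial_i\varphi$, and then \eqref{lin2} with $\xi=\partial_i\Delta_y\varphi$. For $t<-\tau_j$ the time derivative vanishes, and we use only \eqref{lin2}. Together with \eqref{diss}, this gives
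\[
\int_{-1}^0\Big|\frac d{dt}\int\varphi\nu_i+\int\nu_i\Delta_y^2\varphi\Big|\,dt\leq C\|\varphi\|_{C^4}\big(\E_j+\sqrt{b_j}\big)=\|\varphi\|_{C^4}\,o(\sqrt{\E_j}).
\]
Thus Lemma \ref{compact} applies to the first $n$ components of $w_j$. The limit $w$ satisfies $w\cdot e=0$, $\|w\|_{L^2}\leq1$ and, in the sense of distributions,
\[
\partial_tw+\Delta_y^2w=0\qquad\text{for }|y|<\kappa/2,\ -1<t<0 .
\]
By interior regularity, $w$ is smooth up to $t=0$. On $\{|y|\leq\kappa/4\}\times[-\frac12,0]$, its derivatives of order at most two in $(y,t)$ are bounded by $C(n)$. Put $J=[-2\theta^4,0]$. Then \eqref{strong2} holds, and
\[
L:=\sup_{|y|\leq3\theta,\ t\in J}\big(|Dw|+|\partial_tw|\big)\leq C .
\]

Suppose that $\alpha=4$. Then $\nabla w_j\to0$ in $L^2(B_1\times[-1,-\theta^4])$, because $b_j=o(\E_j)$. Apply the first identity of \eqref{id} to the components of $\varphi w_j$ and pass to the limit. This shows that $Dw=0$, and hence $\partial_tw=0$, for $t<-\theta^4$. So $L\leq C\theta^4$ in this case.

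\emph{Step 3: decay of the curvature.} Let $\eta$ be a cut-off function supported in $B_{3\theta}$ and equal to $1$ on $B_{2\theta}$. By \eqref{id},
\[
-\Delta w_j=\E_j^{-1/2}\big(\nabla H+|A|^2\nu\big).
\]
Multiply by $\eta^2(w_j-w)$ and integrate over the times in $J_j=J\cap[-\tau_j,0]$. The terms which contain $\nabla H$ or $\nabla\eta$ tend to zero, by \eqref{diss} and \eqref{strong2}. The term $\E_j^{-1/2}\iint\eta^2|A|^2\nu\cdot w$ is $O(\sqrt{\E_j})$. Finally,
\[
\E_j^{-1/2}|A|^2\,\nu\cdot w_j=(1-\nu\cdot e)|\nabla w_j|^2 .
\]
We obtain
\[
\iint_{B_{3\theta}\times J_j}\eta^2(\nu\cdot e)|\nabla w_j|^2=\iint_{B_{3\theta}\times J_j}\eta^2\,\nabla w_j\cdot\nabla w+o(1).
\]
As the convergence to $P$ is uniform, Lemma \ref{bad} holds for all $t$ at once when $j$ is large. By \eqref{diss}, the integral of $\eta^2|\nabla w_j|^2$ over the part where $\nu\cdot e<\frac12$ is then at most $C\Lambda\rho^2$. Since $\rho$ is arbitrary, this integral tends to zero. The times in $J\setminus J_j$ contribute at most $b_j/\E_j$ to $\iint|\nabla w_j|^2$. So Young's inequality gives
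\begin{equation}\label{d1}
\iint_{B_{2\theta}\times J}|A|^2\leq\big(CL^2\theta^{n+4}+o(1)\big)\E_j .
\end{equation}

\emph{Step 4: decay of the tilt.} Let $e_j'$ be the unit vector in the direction $e+\sqrt{\E_j}\,w(0,0)$. Since $w\cdot e=0$, we have $e_j'=e+\sqrt{\E_j}\,w(0,0)+O(\E_j)$. Hence $|e_j'-e|^2\leq C\E_j$, and by \eqref{strong2},
\begin{equation}\label{d2}
\iint_{B_{2\theta}\times J}|\nu-e_j'|^2\leq\big(CL^2\theta^{n+6}+o(1)\big)\E_j .
\end{equation}
Apply Lemma \ref{energy} with the vector $e_j'$ and $r=\theta$, and drop the term with $G$. The resulting inequality also holds while the family is at rest. Integrate it from a starting time in $[-2\theta^4,-\theta^4]$, and average over that time. With \eqref{d1} and \eqref{d2} we find
\[
\E(\theta,e_j')\leq\frac C{\theta^{n+4}}\iint_{B_{2\theta}\times J}\big(|\nu-e_j'|^2+\theta^2|A|^2\big)\leq\big(CL^2\theta^2+o(1)\big)\E_j .
\]
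Choose $\theta=\theta(n)$ so small that $CL^2\theta^2\leq\frac12\theta^\alpha$ for both values of $\alpha$. Then \eqref{dec} holds for large $j$, which is a contradiction.
\end{proof}

\subsection{Two auxiliary lemmas}
The first lemma provides the starting scale for the iteration. This is where $\Theta<2$ is used.

\begin{lemma}\label{start}
Let $1\leq\Theta<2$. There is $\sigma_0=\sigma_0(n,\Theta)\in(0,\frac1{16})$, and for each $\lambda>0$ there is $\varepsilon=\varepsilon(n,\Theta,\lambda)>0$, with the following property. Let $M_t$ solve \eqref{flow} on $[t_1,t_2]$, where $t_1\leq t_2$. Suppose that $\mu_{t_1}(B_1)\leq\Theta\omega_n$ and
\[
\int_{M_{t_1}\cap B_1}|A|^2+\iint_{B_1\times[t_1,t_2]}\big(|A|+|A|^2\big)\leq\varepsilon .
\]
Then there is a unit vector $e$ such that, for all $x\in B_{\sigma_0}$ and $t\in[t_1,t_2]$,
\[
\mu_t(B_{\sigma_0}(x))\leq\tfrac32\omega_n\sigma_0^n,\qquad\int_{M_t\cap B_{2\sigma_0}}|\nu-e|^2\leq\lambda .
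\]
\end{lemma}

\begin{proof}
Choose $s\in(0,\frac14)$ with $2(1-s)^n>\Theta$, and put $\sigma_0=s^2/4$. Consider a sequence of solutions as in the lemma with $\varepsilon\to0$, and let $M^j$ be their initial slices. It suffices to prove the conclusion along a subsequence. We may assume that $M^j$ converges in $B_1$ to a stationary integral varifold. Its weight satisfies $\mu_\infty(B_s)\leq\Theta\omega_ns^n$, by monotonicity. We may also assume that the images under $\nu$ of the area measures of $M^j\cap B_s$ converge to a measure on $S^n$.

Suppose that the support of this measure contains two points. Then there are a unit vector $a$ and numbers $c'<c''$ such that both $\{\nu\cdot a<c'\}$ and $\{\nu\cdot a>c''\}$ have area in $B_s$ bounded away from zero. We have $\int_{B_1}|\nabla\nu|\to0$. So the coarea formula gives regular values $c_j\in(c',c'')$ for which the $(n-1)$-dimensional measure of $\{\nu\cdot a=c_j\}$ in $B_1$ tends to zero. The two pieces $\{\nu\cdot a<c_j\}$ and $\{\nu\cdot a>c_j\}$ therefore subconverge to stationary integral varifolds in $B_1$ whose supports meet $\overline B_s$. By monotonicity each has mass at least $\omega_n(1-s)^n$. This contradicts the choice of $s$.

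Hence $\int_{M^j\cap B_s}|\nu-e|^2\to0$ for some $e$. By Lemma \ref{planes}(b), $\mu_\infty$ is a sum of parallel hyperplanes in $B_s$. Since $2(1-s^2)^{n/2}>\Theta$, at most one of them, counted with multiplicity, meets $B_{4\sigma_0}$. Put $r=(5/4)^{1/n}\sigma_0$. For large $j$ we then have $\mu^j(B_r(x))\leq\frac43\omega_n\sigma_0^n$ for all $x\in B_{\sigma_0}$.

Lemma \ref{energy}, used once with the vector $0$ and once with $e$, carries these area and tilt bounds to all later times on slightly smaller balls. The errors tend to zero.
\end{proof}

\begin{lemma}\label{graph}
There is $\lambda_0=\lambda_0(n)>0$ such that, if a solution of \eqref{flow} satisfies $|\nu-e|\leq\lambda\leq\lambda_0$ in $Q_1$, then $|\nabla^mA|\leq C(n,m)\lambda$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Suppose first that also $|A|\leq a\leq a_0$ in $Q_1$, where $a_0(n)$ is small, and that $f(p,0)=0$. We show that
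\begin{equation}\label{sub}
|\nabla^mA|(p,0)\leq C(n,m)(\lambda+a^2).
\end{equation}
At time $0$ the sheet through $p$ is a graph $z=u(y,0)$ over $\{|y|\leq\frac12\}$, with $|Du|\leq2\lambda$. It continues backwards in time as such a graph as long as $|u|\leq\frac12$. Fix $\xi=\xi(y)\geq0$ with integral one and compact support in $\{|y|<\frac12\}$. Lemma \ref{linear}, whose proof applies to this sheet alone, gives
\[
\Big|\frac d{dt}\int_{\R^n}\xi u\,dy\Big|=\Big|\int_{\operatorname{graph}u}F\xi\,d\mu\Big|\leq C(\lambda+a^2).
\]
So the graph exists for $-1\leq t\leq0$, and $|u|\leq C(\lambda+a^2)$. It solves an equation
\[
\partial_tu+g^{ij}g^{kl}\partial_{ijkl}u=\mathbf b*D^3u+\mathbf c*D^2u,\qquad g_{ij}=\delta_{ij}+\partial_iu\,\partial_ju,
\]
where $\mathbf b,\mathbf c$ are smooth functions of $(Du,D^2u)$, and hence bounded. Regard it as a linear equation whose leading coefficients are uniformly close to those of $\Delta_y^2$. The interior parabolic $L^P$ estimate with $P>n+4$ (see \cite{So}) bounds $u,\dots,D^3u$ in a H\"older norm by $C\sup|u|$. Interior Schauder estimates then give \eqref{sub}.

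In general, put $d(x,t)=\min\{1-|x|,(1+t)^{1/4}\}$. Let $K$ be the maximum of $d\,|A|$ over the part of the flow in $\overline Q_1$. Suppose that $K>0$ is attained at $(x_1,t_1)$, where $d=d_1$. Put $a=\min\{K,a_0\}$ and $r=ad_1/(2K)$. Then $d\geq d_1/2$ on $Q_r(x_1,t_1)$. After this cylinder is rescaled to $Q_1$, we have $|A|\leq a$ throughout and $|A|=a/2$ at the chosen point. So \eqref{sub} gives $a\leq C(\lambda+a^2)$. If first $a_0$ and then $\lambda_0$ are small, it follows that $a\leq C\lambda<a_0$. Hence $K\leq C\lambda$. Now apply \eqref{sub} on cylinders of radius $\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We may take $R=1$ and $(x_0,t_0)=(0,0)$. Here constants depend on $n,\Theta,\Lambda$. Choose $t_1\in[-1,-\frac12]$ with $\int_{M_{t_1}\cap B_1}|A|^2\leq2\varepsilon$, and apply Lemma \ref{start} on $[t_1,0]$. Given $\lambda>0$, for small $\varepsilon$ we obtain a unit vector $e$ with the following property. For each $(x,t)\in Q_{\sigma_0}$, the excess on $Q_{\sigma_0}(x,t)$ with respect to $e$ is at most $\lambda$, and the area of each time slice of this cylinder is at most $\frac32\omega_n\sigma_0^n$.

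Take $\lambda\leq\varepsilon_1$ and iterate Lemma \ref{decay} at $(x,t)$, with $\tau=1$ and $b=0$. We get unit vectors $e_0=e,e_1,\dots$ such that
\[
\E(\theta^k\sigma_0,e_k)\leq\theta^k\lambda,\qquad|e_{k+1}-e_k|^2\leq C_1\theta^k\lambda .
\]
Since $M_t$ is smooth, $\nu=\lim e_k$ on $f_t^{-1}(x)$. Hence $|\nu-e|\leq C\sqrt\lambda$ in $Q_{\sigma_0}$. For small $\lambda$, Lemma \ref{graph} gives $|\nabla^mA|\leq C_m\sqrt\lambda$ in $Q_{\sigma_0/2}$. This proves the theorem. \qed

\medskip
The proof gives slightly more. Under the same hypotheses, for every unit vector $e$,
\begin{equation}\label{refined}
|\nabla^mA|^2\leq C_m\,\E(1,e)\qquad\text{in }Q_{\sigma_0/2}.
\end{equation}
Indeed, if $\E(1,e)$ is small, we run the argument with this $e$ and with $\lambda=\sigma_0^{-n-2}\E(1,e)$. Otherwise \eqref{refined} follows from the theorem.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We first bound the curvature in $L^2$ for a short time, without any smallness assumption.

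\begin{lemma}\label{area}
Let a solution on $[0,T)$ satisfy \eqref{GB} for all $x$, all $t$ and $r=1$. Suppose that $\mu_0(B_1(x))\leq K\exp|x|$ for all $x$. Then there are $t_0,C>0$, depending on $n,\Lambda,K$, such that
\[
\iint_{B_1\times[0,t]}(1+|A|^2)\leq Ct^{1/2}\qquad\text{for }t<\min\{T,t_0\}.
\]
\end{lemma}

\begin{proof}
Let $t<\min\{T,1\}$. Since $M$ is closed, the quantity
\[
X=1+\sup_x\ \exp(-|x|)\Big(\sup_{s\leq t}\mu_s(B_1(x))+\iint_{B_1(x)\times[0,t]}H^4\Big)
\]
is finite. Covering by unit balls, and using \eqref{GB} and the Cauchy--Schwarz inequality, we get
\[
\iint_{B_2(x)\times[0,t]}(1+|A|^2)\leq C(n)\Lambda\,t^{1/2}X\exp|x| .
\]
Lemma \ref{energy} with $e=0$ then gives $X\leq C(n)(1+K)+C(n)\Lambda t^{1/2}X$. For small $t$ the last term is absorbed, and the lemma follows.
\end{proof}

The next lemma is a form of Theorem \ref{T2} in which the threshold still depends on $\Lambda$.

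\begin{lemma}\label{local}
Given $n$, $1\leq\Theta<2$ and $\Lambda$, there are $\varepsilon_2,C_2>0$ with the following property. Let $M_t$ solve \eqref{flow} on $[0,t_*]$, $t_*\geq0$, and satisfy \eqref{GB} in $B_1$. Suppose that $\mu_0(B_1)\leq\Theta\omega_n$, $\int_{M_0\cap B_1}|A_0|^n\leq\varepsilon_2$ and
\begin{equation}\label{short}
t_*+\iint_{B_1\times[0,t_*]}\big(|A|+|A|^2\big)\leq\varepsilon_2 .
\end{equation}
Put $\sigma_0=\sigma_0(n,\Theta)$ and $r_k=\theta^k\sigma_0$. Then for $0\leq t\leq t_*$:
\begin{enumerate}
\item[(i)] $\mu_t(B_{r_k}(x))\leq\frac32\omega_nr_k^n$ for all $x\in B_{\sigma_0}$ and $k\geq0$;
\item[(ii)] $t^{(m+1)/4}|\nabla^mA|\leq C(n,\Theta,\Lambda,m)$ on $M_t\cap B_{\sigma_0}$;
\item[(iii)] $\int_{M_t\cap B_{\sigma_0}}|A|^n\leq C_2\big(\int_{M_0\cap B_1}|A_0|^n+t^{n/4}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof depend on $n,\Theta,\Lambda$. Put $M_t=M_0$ for $t<0$. Fix $\lambda\in(0,1)$ smaller than $\varepsilon_1$ and smaller than the threshold of Theorem \ref{T3} for the area ratio $\frac32$. Fix $x\in B_{\sigma_0}$ and $t\in[0,t_*]$, and centre all cylinders at $(x,t)$. Put
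\[
a_k(x)=\int_{M_0\cap B_{r_k}(x)}|A_0|^n .
\]

Let $\varepsilon_2\leq\sigma_0^4$ be small. By H\"older's inequality and Lemma \ref{start}, the hypotheses of Lemma \ref{decay} hold on $Q_{r_0}(x,t)$, with excess $\E_0\leq\lambda$. Suppose that they hold on $Q_{r_k}(x,t)$, with excess $\E_k\leq\lambda$. If $r_k^4\leq t$, the corresponding number $b$ is zero. Otherwise $M_0$ is one of the slices of this cylinder and obeys its area bound, so that
\[
b\leq r_k^{2-n}\int_{M_0\cap B_{r_k}(x)}|A_0|^2\leq Ca_k^{2/n}.
\]
Lemma \ref{decay} gives the area bound on the next cylinder and, with respect to a new unit vector,
\begin{equation}\label{rec}
\E_{k+1}\leq\theta^\alpha\E_k+Ca_k^{2/n}.
\end{equation}
Here $\alpha\geq1$ always, and $\alpha=4$ if $r_{k+1}^4\geq t$. For small $\varepsilon_2$ we get $\E_{k+1}\leq\lambda$. So the induction continues, and (i) follows.

For (ii) and (iii) we may assume $t>0$. Let $k$ be the largest index with $r_k^4\geq t$. Then $r_k$ is comparable to $t^{1/4}$. The cylinder $Q_{r_{k+1}}(x,t)$ contains only positive times, so \eqref{refined} applies to it. With \eqref{rec} we find that, on $f_t^{-1}(x)$,
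\[
r_k^{2m+2}|\nabla^mA|^2\leq C_m\E_{k+1}\leq C_m\Big(\theta^{4k}+\sum_{j=0}^k\theta^{4(k-j)}a_j(x)^{2/n}\Big).
\]
This proves (ii). Take $m=0$ and note that $r_k^{-2}\theta^{4(k-j)}=\theta^{2(k-j)}r_j^{-2}$. Jensen's inequality gives
\[
|A|^n\leq Ct^{n/4}+C\sum_{j=0}^k\theta^{2(k-j)}r_j^{-n}a_j(x).
\]
By (i), $\mu_t(B_{r_j}(x')\cap B_{\sigma_0})\leq Cr_j^n$ for every $x'\in\R^{n+1}$. Hence, by Fubini's theorem,
\[
\int_{B_{\sigma_0}}r_j^{-n}a_j(x)\,d\mu_t(x)\leq C\int_{M_0\cap B_1}|A_0|^n .
\]
Summing over $j$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemma \ref{cases} it suffices to prove the first assertion of Theorem \ref{T2}. Take $R=1$ and $x_0=0$. Put
\[
s_0=\sigma_0(n,\Theta),\qquad s_1=\sigma_0(n,\tfrac32),\qquad r_k=\theta^ks_0,\qquad\ell=\log(3+V).
\]
Throughout, $t<\min\{T,\delta\ell^{-4}\}$ and $\varepsilon_0\leq\frac12$. The letter $C'$ denotes constants which depend on $n,\Theta,\Lambda$.

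\emph{Step 1: small balls.} By Lemma \ref{cases}(c), $M_0$ satisfies \eqref{GB} in $B_1$ with constant $1$. So if $\varepsilon_0=\varepsilon_0(n,\Theta)$ is small, Lemma \ref{local}(i) with $t_*=0$ gives
\begin{equation}\label{a0}
\mu_0(B_{r_k}(x))\leq\tfrac32\omega_nr_k^n\qquad(x\in B_{s_0},\ k\geq0).
\end{equation}
Let $\varrho$ be the largest of the radii $r_k$ with $r_k\leq s_0/(4\ell)$. We claim that
\[
\mu_0(B_\varrho(x))\leq C'\varrho^n\exp(|x-x'|/\varrho)\qquad(x'\in B_{s_0/2},\ x\in\R^{n+1}).
\]
For $x\in B_{s_0}$ this follows from \eqref{a0}. For other $x$, the left side is at most $V$, while the exponential is at least $\exp(2\ell)\geq V\ell^n/n!$. Since $\varrho$ is comparable to $1/\ell$, the claim follows.

Apply Lemma \ref{area} at scale $\varrho$ with centre $x'$. This is allowed for small $\delta$, because $t/\varrho^4\leq C'\delta$. It bounds the integral of $\varrho^{-2}+|A|^2$ over $B_\varrho(x')\times[0,t]$ by $C'\varrho^nt^{1/2}$. Covering $B_{s_0/2}$ by $C\varrho^{-n-1}$ such balls, we obtain
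\begin{equation}\label{a1}
\iint_{B_{s_0/2}\times[0,t]}(1+|A|^2)\leq C'\varrho^{-1}t^{1/2}\leq C'\delta^{1/2}.
\end{equation}

Let $r$ be one of the radii $r_k$, and let $B_r(x)\subset B_{s_0/2}$. Let $\Lambda'\in\{1,\Lambda\}$, and write $\varepsilon_2(\Lambda')$ and $C_2(\Lambda')$ for the constants of Lemma \ref{local} with area ratio $\frac32$. If $\delta$ is small in terms of $r,n,\Theta,\Lambda$, then \eqref{a1} gives \eqref{short} for the rescaled ball. In view of \eqref{a0}, we conclude that
\begin{equation}\label{ball}
\int_{M_t\cap B_{s_1r}(x)}|A|^n\leq C_2(\Lambda')\Big(\int_{M_0\cap B_r(x)}|A_0|^n+r^{-n}t^{n/4}\Big),
\end{equation}
provided that $\int_{M_0\cap B_r(x)}|A_0|^n\leq\varepsilon_2(\Lambda')$ and that \eqref{GB} holds in $B_r(x)$ with constant $\Lambda'$ up to time $t$.

\emph{Step 2: a protecting shell.} Let $\rho$ be a small radius of the form $r_k$. The annulus $B_{s_0/2}\setminus B_{s_0/4}$ contains at least $s_0/(16\rho)$ disjoint shells of width $2\rho$. On one of them, say $\{||x|-s|<\rho\}$, the integral of $|A_0|^n$ is at most $16\rho/s_0$. For small $\rho$ this is below $\varepsilon_2(\Lambda)$.

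Put $W=\{||x|-s|\leq s_1\rho/2\}$. Cover $W$ by at most $C\rho^{-n}$ balls $B_{s_1\rho}(x_i)$ with $|x_i|=s$, such that the overlap of the balls $B_\rho(x_i)$ is at most $C(n)$. Summing \eqref{ball} with $\Lambda'=\Lambda$, we get
\begin{equation}\label{wall}
\int_{M_t\cap W}|A|^n\leq C'\big(\rho+\rho^{-2n}\delta^{n/4}\big)\leq\tfrac14,
\end{equation}
if we choose first $\rho$ and then $\delta$ small in terms of $n,\Theta,\Lambda$.

\emph{Step 3: inside the shell.} Let $\zeta$ be continuous with $0\leq\zeta\leq1$, equal to $1$ on $B_s$, and supported in $B_s\cup W$. The function $I(t)=\int_{M_t}\zeta|A|^nd\mu$ is continuous, and $I(0)\leq\frac12$. As long as $I\leq1$, \eqref{GB} holds in $B_s$ with constant $1$.

Fix $\rho'\leq s_1\rho/2$ of the form $r_k$. Cover $B_{s-\rho'}$ by balls $B_{s_1\rho'}(x_i)$ with centres in $B_{s-\rho'}$, such that the overlap of the balls $B_{\rho'}(x_i)$ is at most $C(n)$. Let $\varepsilon_0\leq\varepsilon_2(1)$. Then \eqref{wall}, together with \eqref{ball} for $\Lambda'=1$, gives
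\[
I(t)\leq\tfrac14+C(n)\big(\varepsilon_0+(\rho')^{-2n-1}\delta^{n/4}\big)\leq\tfrac12 .
\]
For the last inequality, $\varepsilon_0$ has to be small only in terms of $n$, and $\delta$ is decreased once more. By continuity, $I\leq\frac12$ at all times under consideration.

Thus \eqref{GB} holds with constant $1$ in $B_{r_2}\subset B_s$. For small $\delta$ we may apply Lemma \ref{local} to this ball, with constant $1$ and area ratio $\frac32$. Parts (ii) and (iii) give \eqref{conc2} and \eqref{conc1} with $\sigma=s_1r_2$. The constants in these two estimates do not depend on $\Lambda$ or $V$.
\end{proof}

\section{A translating solution and proof of Theorem \ref{T4}}

Two nearby sheets can be joined by a fold which retracts at high speed. We first construct this fold. For the curve diffusion flow, a translating solution was found by Ogden and Warren \cite{OW}, also from an ordinary differential equation for the tangent angle.

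\begin{lemma}\label{fold}
There is a unit speed curve $\gamma:\R\to\R^2$ such that $\gamma+t(0,1)$ moves with normal velocity $-k''+k^3$, where $k$ is the curvature. Both ends of $\gamma$ converge exponentially, with all derivatives, to vertical half-lines pointing upwards.
\end{lemma}

\begin{proof}
Write $\gamma'=(\cos\psi,\sin\psi)$, $\nu=(-\sin\psi,\cos\psi)$ and $k=\psi'$. The equation to be solved is
\[
k''=k^3-\cos\psi .
\]
Take $\psi(0)=0$, $k(0)=a$ and $k'(0)=0$. Then $\psi$ is odd, so it suffices to study $s\geq0$. The function $\mathcal L=kk'+\sin\psi$ satisfies
\[
\mathcal L(0)=0,\qquad\mathcal L'=(k')^2+k^4 .
\]
Once $\mathcal L>1$, we have $kk'>0$ from then on, so $k$ keeps its sign. Let $S_\pm$ be the set of $a$ for which $\mathcal L>1$ and $\pm k>0$ at some $s>0$. These sets are open and disjoint. If $\pm a\geq2$, then $\pm k\geq2$ and $\pm k''\geq7$ on the whole interval of existence, so $kk'\to\infty$ and $a\in S_\pm$. As $\R$ is connected, some $a$ lies in neither set.

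For this $a$ we have $\mathcal L\leq1$, so the integral of $(k')^2+k^4$ over $s\geq0$ is at most $1$. Then $(k^3)'$ is integrable, and $k$ and $k''$ are bounded. Hence the solution is global, and $k,k'\to0$. It follows that $\sin\psi\to\lim\mathcal L\geq0$, so $\psi$ has a limit $\psi_\infty$. Then $k''\to-\cos\psi_\infty$, and this limit must vanish. Thus $\sin\psi_\infty=1$. The linearized equation at this equilibrium is $u'''=u$. It has no imaginary characteristic root, so the convergence is exponential. Finally, $\gamma'\to\pm(0,1)$ as $s\to\pm\infty$, because $\psi$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The cylinders $N_t=(\gamma+t(0,1))\times\R^{n-1}$ move with normal velocity $F$. Fix $c\in\R$ such that $\{x_1=c\}$ is not an asymptotic line of $\gamma$. For large $R$ put $x_0=(c,2R,0,\dots,0)$. In $B_R(x_0)$, the hypersurface $N_0$ consists of two graphs. They are exponentially close, in terms of $R$, to hyperplanes at fixed positive distances from $x_0$. Hence, for large $R$,
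\begin{equation}\label{ex}
\mu_0(\overline{B_R(x_0)})<2\omega_nR^n,\qquad\int_{N_0\cap\overline{B_R(x_0)}}|A|^n<\frac1R .
\end{equation}
On the other hand, at time $t=2R$ there is a point at bounded distance from $x_0$ where $|A|=\max|k|>0$.

We now fix $R$ and close up this example on the time interval $[0,2R]$. For large $i$, keep the moving curve below height $i$. Between heights $i$ and $i+1$, interpolate with a cut-off function to its two asymptotic lines. Above that, let the two lines separate slowly and join them by a large arc. This upper part does not depend on $t$. We choose it so that its curvature tends to zero with all derivatives as $i\to\infty$, and so that its length in each disc of radius $R$ is at most $CR$. Finally, rotate the closed curves about a vertical axis at distance at least $i$ from them.

This gives families $\tilde f_i$ of hypersurfaces $S^1\times S^{n-1}$ which converge locally smoothly to $N_t$. They have charts of uniform size in which all derivatives in space and time are bounded uniformly in $i$. The difference between their normal velocity and $F$ tends to zero uniformly, with all derivatives.

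We look for an exact solution of the form $\tilde f_i+u\tilde\nu_i$ with $u(\cdot,0)=0$. The equation is
\[
\partial_tu+\mathcal A_iu=\mathcal N_i(u)+h_i .
\]
Here $\mathcal A_i$ is a linear fourth order operator, uniformly elliptic and with uniformly bounded smooth coefficients. The term $\mathcal N_i$ is a smooth function of $u,\dots,\nabla^4u$ which vanishes to second order at $0$, with uniform bounds, and $h_i\to0$ in every $C^m$. By parabolic Schauder theory \cite{So}, $\partial_t+\mathcal A_i$ with zero initial data is invertible from $C^{4+\alpha,1+\alpha/4}$ to $C^{\alpha,\alpha/4}$ on $[0,2R]$, for $0<\alpha<1$. The norm of the inverse depends only on $R$, $\alpha$ and the uniform local bounds, and so not on $i$. The contraction principle gives, for large $i$, smooth solutions $u_i$ which tend to zero in $C^{4+\alpha,1+\alpha/4}$. After a time dependent reparametrization they yield closed solutions of \eqref{flow}, which extend slightly beyond $t=2R$.

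For large $i$, these solutions start from hypersurfaces of revolution which satisfy \eqref{ex}, and $V$ is bounded independently of $R$. By Lemma \ref{cases} they satisfy \eqref{GB} with $\Lambda=\Lambda(n)$. At time $2R$ they have $|A|\geq\frac12\max|k|$ at a point whose distance from $x_0$ is bounded independently of $R$. If the theorems held for $\Theta=2$, then for large $R$ we would have $2R<T_0$, and \eqref{conc2} would give $\frac12\max|k|\leq C(2R)^{-1/4}$. This is impossible as $R\to\infty$.
\end{proof}

\end{document}
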